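\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\txi}{\tilde{\xi}}

\begin{document}

\title{Spectral zeta functions of torus graphs and a short proof\\
of the Friedli--Karlsson criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedli and Karlsson proved that the Riemann hypothesis holds if and only if
the spectral zeta functions of cycles satisfy an asymptotic functional
equation. We give a short proof from textbook facts. The asymptotic expansion
it requires is obtained by subtracting Hurwitz zeta functions, whose Riemann
sums are known exactly. The monotonicity it requires comes from a single term
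of the Hadamard product, the one belonging to the zero under consideration.
No estimate for the gamma function and no computed zero is used. We also
derive their asymptotics for torus graphs of any dimension from Vitali's
theorem, without heat kernel estimates.
\end{abstract}

\section{Introduction}

The spectral zeta function $\zeta_X(s)$ of a compact manifold or a finite
graph $X$ is the sum of $\lambda^{-s}$ over its non-zero Laplace eigenvalues.
For manifolds the subject goes back to Carleman and to Minakshisundaram and
Pleijel. For graphs, including infinite ones, it was taken up systematically
by Friedli and Karlsson \cite{FK17}, building on work of Chinta, Jorgenson and
Karlsson \cite{CJK10}. The central result of \cite{FK17} is a criterion for
the Riemann hypothesis, which grows out of the asymptotics of zeta functions
of large torus graphs. The purpose of this paper is to give simpler proofs of
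both the criterion and the asymptotics. The three theorems below are Theorems
1, 3 and 6 in the arXiv version of \cite{FK17}, and only the proofs are ours.

Let $d\geq1$ and let $A$ be a diagonal matrix with positive integer entries
$a_1,\dots,a_d$. The zeta functions in the first statement are recalled in
section \ref{sec:zeta}.

\begin{thm}\label{thm:tori}
For $\Re(s)<d/2+1$ and $s\neq d/2$ we have, as $n\to\infty$,
\[
\zeta_{\Z^d/nA\Z^d}(s)=\zeta_{\Z^d}(s)\det A\;n^d
+\zeta_{\R^d/A\Z^d}(s)\,n^{2s}+o(n^{2\Re(s)}),
\]
locally uniformly in $s$.
\end{thm}

For the cycle $\Z/n\Z$, with $s/2$ in place of $s$, this gives the first two
terms of the next formula whenever $\Re(s)<3$ and $s\neq1$. The criterion
depends on the third term.

\begin{thm}\label{thm:cycles}
For $0<\Re(s)<1$ we have, as $n\to\infty$,
\[
\sum_{k=1}^{n-1}\frac{1}{\sin^s(\pi k/n)}
=\frac{\Gamma(1/2-s/2)}{\sqrt{\pi}\,\Gamma(1-s/2)}\,n
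+2\pi^{-s}\zeta(s)n^s+\frac{s}{3}\pi^{2-s}\zeta(s-2)n^{s-2}+O(n^{-2}).
\]
\end{thm}

Following \cite{FK17}, remove the leading term and complete what is left:
\[
h_n(s)=(4\pi)^{s/2}\Gamma(s/2)\,n^{-s}
\left(\zeta_{\Z/n\Z}(s/2)-n\zeta_{\Z}(s/2)\right).
\]

\begin{conjecture*}[Friedli--Karlsson]
For every $s$ with $0<\Re(s)<1$,
\[
\lim_{n\to\infty}\left|\frac{h_n(1-s)}{h_n(s)}\right|=1.
\]
\end{conjecture*}

\begin{thm}\label{thm:RH}
This conjecture is true if and only if the Riemann hypothesis is true.
\end{thm}

Theorem \ref{thm:tori} is proved in section \ref{sec:tori}. Theorems
\ref{thm:cycles} and \ref{thm:RH} are proved in sections \ref{sec:cycles} and
\ref{sec:RH}, which do not depend on section \ref{sec:tori}.

\subsection*{Some remarks on earlier proofs.}

\textbf{The criterion.} As in \cite{FK17}, Theorem \ref{thm:cycles} reduces
Theorem \ref{thm:RH} to the monotonicity of an explicit function on horizontal
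segments. Friedli and Karlsson show that $|\zeta(s+2)/\zeta(s-2)|$ increases
across the critical strip at every height above $26$. They combine the
Hadamard product, the Dirichlet series of $\zeta'/\zeta$, the numerical value
of $\zeta'(2)/\zeta(2)$ and Stirling's formula with an explicit remainder.
Below that height they rely on the numerical verification of the Riemann
hypothesis. Friedli \cite{F16} uses the same estimates for even Dirichlet
characters. Analogues of the criterion were later found for a two dimensional
torus \cite{MV22} and for odd characters \cite{KM25}.

Our observation is that monotonicity is needed only at the height of a zero,
and that there the zero itself supplies a term larger than $1/3$ in the
logarithmic derivative. Of the ingredients just listed, only the Hadamard
product then remains. We neither need nor recover the monotonicity at other
heights. The positivity which allows us to discard the other zeros is well
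known \cite{L99,SD10,MSZ14} and is also used in \cite{FK17}.

\textbf{Cycles.} In \cite{FK17}, Theorem \ref{thm:cycles} is obtained, with
error $o(n^{\Re(s)-2})$, by quoting Sidi's Euler--Maclaurin formula for
singular integrands \cite{Si04}, a descendant of Navot's \cite{N61}. The
complete expansion was also derived by Brauchart, Hardin and Saff
\cite{BHS09}. We prove it directly. Our model is the classical device,
associated with Krylov and Lanczos, of subtracting Bernoulli polynomials to
make a periodic function smoother. The functions we subtract are known as
periodic Riesz potentials, see \cite{HSSS15}.

\textbf{Higher dimensions.} The proof of Theorem \ref{thm:tori} in
\cite{FK17} rests on convergence results for theta functions, which are proved
in \cite{CJK10} through uniform estimates for Bessel functions. Meiners and
Vertman \cite{MV22} obtain further terms for $d=2$ and $0<\Re(s)<1$ by
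iterated Euler--Maclaurin summation of resolvent traces. We use a smooth
cut-off and Fourier series, as is customary in the study of singular
trapezoidal rules \cite{MRT14,WM20}. The saving is that an upper bound
suffices: Vitali's theorem then carries the limit over from the region where
the Epstein series converges.

\section{Spectral zeta functions as Riemann sums}\label{sec:zeta}

Throughout, $\sigma=\Re(s)$. We identify $\R^d/\Z^d$ with $Q=[-1/2,1/2)^d$
and put
\[
\lambda(x)=4\sum_{j=1}^d\sin^2(\pi x_j),\qquad G_n=Q\cap(nA)^{-1}\Z^d .
\]
Then $|G_n|=n^d\det A$, and $|4x|^2\leq\lambda(x)\leq|2\pi x|^2$ on $Q$. The
Laplace eigenvalues of $\Z^d/nA\Z^d$ are the values of $\lambda$ on $G_n$, and
our three zeta functions are
\begin{gather*}
\zeta_{\Z^d/nA\Z^d}(s)=\sum_{x\in G_n\setminus\{0\}}\lambda(x)^{-s},\qquad
\zeta_{\Z^d}(s)=\int_Q\lambda(x)^{-s}dx\quad(\sigma<d/2),\\
\zeta_{\R^d/A\Z^d}(s)=\sum_{y\in A^{-1}\Z^d\setminus\{0\}}|2\pi y|^{-2s}
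\quad(\sigma>d/2).
\end{gather*}
The last two are extended by analytic continuation. The formula for
$\zeta_{\Z^d}$ agrees with the Mellin transform definition in \cite{FK17},
since the heat kernel of $\Z^d$ at the origin is $\int_Qe^{-t\lambda(x)}dx$.
For $d=1$ it is a beta integral:
\begin{equation}\label{eq:beta}
2^s\zeta_{\Z}(s/2)=\int_0^1\frac{dx}{\sin^s(\pi x)}
=\frac{\Gamma(1/2-s/2)}{\sqrt{\pi}\,\Gamma(1-s/2)}\qquad(\sigma<1).
\end{equation}

Thus Theorems \ref{thm:tori} and \ref{thm:cycles} describe the error in a
Riemann sum of a singular function. We will reduce both to the standard
estimate for smooth functions.

\begin{lem}\label{lem:sum}
Let $N>d$ be an integer and $f\in C^N(\R^d/\Z^d)$. Then
\[
\Bigl|\sum_{x\in G_n}f(x)-|G_n|\int_Qf\Bigr|
\leq C\,n^{d-N}\max_j\int_Q|\partial_j^Nf|,
\]
where $C$ depends only on $A$ and $N$.
\end{lem}

\begin{proof}
Call the maximum $M$. For $k\in\Z^d\setminus\{0\}$, integrating by parts $N$
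times in the variable for which $|k_j|$ is largest gives
$|\hat f(k)|\leq M\|k\|_\infty^{-N}$. So the Fourier series of $f$ converges
absolutely. Summing it over $G_n$ shows that the difference to be estimated is
$|G_n|\sum_{m\neq0}\hat f(nAm)$, and the bound follows.
\end{proof}

\section{Asymptotics for torus graphs}\label{sec:tori}

Let $\Omega=\{s:\sigma<d/2+1,\ s\neq d/2\}$ and
\[
D_n(s)=n^{-2s}\left(\zeta_{\Z^d/nA\Z^d}(s)-|G_n|\,\zeta_{\Z^d}(s)\right).
\]

\begin{lem}\label{lem:bounded}
The functions $D_n$ are holomorphic in $\Omega$, and bounded on each compact
subset of $\Omega$ uniformly in $n$.
\end{lem}

\begin{proof}
All implied constants are independent of $n$ and locally uniform in $s$. Let
$c=1/(5\max_j a_j)$ and fix a smooth function $\chi$ on $\R^d$ equal to $1$
for $|x|\leq c$ and to $0$ for $|x|\geq2c$. The function
\[
f_n(x)=(1-\chi(nx))\lambda(x)^{-s}\qquad(x\in Q)
\]
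is smooth on $\R^d/\Z^d$, vanishes for $|x|\leq c/n$, and equals
$\lambda^{-s}$ on $G_n\setminus\{0\}$. Hence for $\sigma<d/2$,
\begin{equation}\label{eq:split}
\begin{split}
D_n(s)={}&n^{-2s}\Bigl(\sum_{x\in G_n}f_n(x)-|G_n|\int_Qf_n\Bigr)\\
&-n^{d-2s}\det A\int_Q\chi(nx)\left(\lambda(x)^{-s}-|2\pi x|^{-2s}\right)dx\\
&-\det A\int_{\R^d}\chi(y)|2\pi y|^{-2s}dy .
\end{split}
\end{equation}

The first term is entire. On $Q$ we have $\lambda\asymp|x|^2$ and
$\partial_j^k\lambda=O(|x|^{2-k})$, and the $k$th derivatives of $\chi(nx)$
are $O(|x|^{-k})$. The chain and product rules therefore give
$\partial_j^Nf_n=O(|x|^{-2\sigma-N})$. By Lemma \ref{lem:sum} with
$N>\max(d,d-2\sigma)$, the first term is
\[
O\Bigl(n^{d-N-2\sigma}\int_{|x|\geq c/n}|x|^{-2\sigma-N}dx\Bigr)=O(1).
\]

In the second term, $\lambda(x)=|2\pi x|^2(1+O(|x|^2))$ shows that the
integrand is $O(|x|^{2-2\sigma})$, and it is supported in $|x|\leq2c/n$. So
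this term is holomorphic and $O(n^{-2})$ for $\sigma<d/2+1$.

The third term does not depend on $n$. The ball $|y|\leq c$ contributes a
constant multiple of $(2\pi c)^{-2s}/(d-2s)$, and the rest is entire. Thus
(\ref{eq:split}) continues $D_n$, and with it $\zeta_{\Z^d}$, to $\Omega$ with
the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
Suppose first that $d/2<\sigma<d/2+1$. Then $n^{-2s}|G_n|\to0$, while
\[
n^{-2s}\zeta_{\Z^d/nA\Z^d}(s)
=\sum_{0\neq y\in nQ\cap A^{-1}\Z^d}\left(n^2\lambda(y/n)\right)^{-s}
\longrightarrow\zeta_{\R^d/A\Z^d}(s)
\]
by dominated convergence, with majorant $|4y|^{-2\sigma}$. So
$D_n\to\zeta_{\R^d/A\Z^d}$ in this strip. Vitali's theorem states that a
locally bounded sequence of holomorphic functions on a connected open set,
convergent on a non-empty open subset, converges locally uniformly on the
whole set. By Lemma \ref{lem:bounded} it applies to $D_n$ on $\Omega$, and the
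limit is the analytic continuation of $\zeta_{\R^d/A\Z^d}$.
\end{proof}

\section{The case of cycles}\label{sec:cycles}

For $\Re(w)<1$ the Hurwitz zeta function $\zeta(w,x)$ is smooth in $x>0$ and
satisfies
\begin{gather*}
\zeta(w,x)=x^{-w}+\zeta(w,1+x),\qquad
\partial_x\zeta(w-1,x)=(1-w)\zeta(w,x),\\
\sum_{k=1}^{n}\zeta(w,k/n)=n^w\zeta(w).
\end{gather*}
These identities are read off from the series $\sum_{m\geq0}(m+x)^{-w}$ for
large $\Re(w)$ and continued in $w$, see \cite[\S25.11]{DLMF}. By the first,
$\zeta(w-1,x)\to\zeta(w-1,1)$ as $x\downarrow0$. By the second, it follows
that $\int_0^1\zeta(w,x)dx=0$.

Let $Z_w$ be the $1$-periodic function equal to $\zeta(w,x)+\zeta(w,1-x)$ on
$(0,1)$. Then
\begin{equation}\label{eq:Zsum}
\int_0^1Z_w(x)dx=0,\qquad\sum_{k=1}^{n-1}Z_w(k/n)=2(n^w-1)\zeta(w),
\end{equation}
and
\begin{equation}\label{eq:Zlocal}
Z_w(x)=|x|^{-w}+\zeta(w,1+x)+\zeta(w,1-x)\qquad(0<|x|<1).
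\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Put $b=\pi^2s/6$. The Taylor series of the sine gives
\[
\pi^s|\sin\pi x|^{-s}=|x|^{-s}+b|x|^{2-s}+|x|^{4-s}u(x),
\]
with $u$ smooth near $0$. Since $\Re(4-s)>3$, the last term is of class $C^3$.
By (\ref{eq:Zlocal}), the function
\[
g(x)=\pi^s|\sin\pi x|^{-s}-Z_s(x)-bZ_{s-2}(x)
\]
therefore extends to a $C^3$ function on $\R/\Z$, with
$g(0)=-2\zeta(s)-2b\zeta(s-2)$. Lemma \ref{lem:sum} gives
$\sum_{k=0}^{n-1}g(k/n)=n\int_0^1g+O(n^{-2})$, and by (\ref{eq:Zsum}) this
reads
\[
\pi^s\sum_{k=1}^{n-1}\frac{1}{\sin^s(\pi k/n)}-2\zeta(s)n^s-2b\zeta(s-2)n^{s-2}
=\pi^sn\int_0^1\frac{dx}{\sin^s(\pi x)}+O(n^{-2}).
\]
Divide by $\pi^s$ and use (\ref{eq:beta}).
\end{proof}

\section{The Riemann hypothesis}\label{sec:RH}

Let $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and
$\txi(s)=\frac12s(s-1)\xi(s)$. We use the following classical facts
\cite[Chapters 8, 12, 13]{D00}. One has $\xi(1-s)=\xi(s)$. The function $\txi$
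is entire, with $\txi(1)=1/2$ and $\txi(2)=\pi/6$. Its zeros are the
non-trivial zeros $\rho$ of $\zeta$, and they lie in $0<\Re(\rho)<1$. Away
from them, the Hadamard product gives
\[
\Re\frac{\txi'(w)}{\txi(w)}=\sum_\rho\Re\frac{1}{w-\rho}.
\]
For $\Re(w)\geq1$ all terms are positive. Hence for any one zero $\rho$,
\begin{equation}\label{eq:one}
\Re\frac{\txi'(w)}{\txi(w)}\geq\Re\frac{1}{w-\rho}\qquad(\Re(w)\geq1).
\end{equation}

Multiplying Theorem \ref{thm:cycles} by $\pi^{s/2}\Gamma(s/2)n^{-s}$ and using
(\ref{eq:beta}), we get in the critical strip
\begin{equation}\label{eq:h}
h_n(s)=2\xi(s)+\alpha(s)n^{-2}+o(n^{-2}),
\end{equation}
where
\[
\alpha(s)=\frac{s}{3}\pi^{2-s/2}\Gamma(s/2)\zeta(s-2)
=\frac{\pi}{6}s(s-2)\xi(s-2).
\]
Put $F(s)=\alpha(1-s)$. By the functional equation,
\begin{equation}\label{eq:F}
F(s)=\frac{\pi}{6}(s^2-1)\xi(s+2)=\frac{\pi}{3}\,\frac{s-1}{s+2}\,\txi(s+2).
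\end{equation}
In particular $F$ has no zero in the critical strip, and
$F(\bar s)=\overline{F(s)}$.

\begin{lem}\label{lem:monotone}
If $\rho=\beta+i\gamma$ is a non-trivial zero of $\zeta$, then
$|F(\sigma+i\gamma)|$ is strictly increasing for $0<\sigma<1$.
\end{lem}

\begin{proof}
We need $|\gamma|>4$. This is of course well known, but it also follows from
(\ref{eq:one}), by a variant of a remark in \cite[Chapter 12]{D00}. Replacing
$\rho$ by the zero $1-\bar\rho$ if necessary, assume $\beta\leq1/2$.
Integrating (\ref{eq:one}) over $1\leq w\leq2$ gives
$\pi/3\geq|2-\rho|/|1-\rho|$, so
\[
\frac{10}{9}>\frac{\pi^2}{9}\geq1+\frac{3-2\beta}{(1-\beta)^2+\gamma^2}
\geq1+\frac{2}{1+\gamma^2},
\]
and $\gamma^2>17$.

Now let $s=\sigma+i\gamma$. The number $s+2-\rho=\sigma+2-\beta$ is real and
lies between $1$ and $3$. Also $|\Re(1/(x+i\gamma))|\leq1/(2|\gamma|)<1/8$ for
all real $x$. Hence by (\ref{eq:F}) and (\ref{eq:one}),
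\[
\frac{\partial}{\partial\sigma}\log|F(s)|
=\Re\frac{1}{s-1}-\Re\frac{1}{s+2}+\Re\frac{\txi'(s+2)}{\txi(s+2)}
>-\frac18-\frac18+\frac13>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RH}]
Let $0<\Re(s)<1$. If $\zeta(s)\neq0$, then by (\ref{eq:h}) both $h_n(s)$ and
$h_n(1-s)$ tend to $2\xi(s)\neq0$, so the conjectured limit holds at $s$. If
$s=\beta+i\gamma$ is a zero, then $\xi(s)=\xi(1-s)=0$, and (\ref{eq:h}) gives
\[
\lim_{n\to\infty}\left|\frac{h_n(1-s)}{h_n(s)}\right|
=\frac{|F(s)|}{|F(1-s)|}
=\frac{|F(\beta+i\gamma)|}{|F(1-\beta+i\gamma)|}.
\]
By Lemma \ref{lem:monotone} this equals $1$ exactly when $\beta=1-\beta$. So
the conjecture holds throughout the strip if and only if every non-trivial
zero has real part $1/2$.
\end{proof}

\noindent\textsc{Remark.} The same proof covers the more general sums
mentioned in \cite{FK17}. Let $f$ be analytic near $[0,1]$ and positive on
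$(0,1)$, with $f(1-x)=f(x)$, $f(0)=f''(0)=0$, $f'(0)>0$ and $f'''(0)\neq0$. In
section \ref{sec:cycles}, replace $|\sin\pi x|/\pi$ by the periodic extension
of $f(x)/f'(0)$ and take $b=-sf'''(0)/(6f'(0))$. The singular part of $g$ at
$0$ is now $|x|^{3-s}u(|x|)$ with $u$ smooth. So $g$ is $C^2$ and $g''$ is
absolutely continuous, which is enough for the three integrations by parts in
Lemma \ref{lem:sum}. We obtain
\[
f'(0)^s\pi^{-s/2}\Gamma(s/2)n^{-s}
\Bigl(\sum_{k=1}^{n-1}f(k/n)^{-s}-n\int_0^1f^{-s}\Bigr)
=2\xi(s)-\frac{f'''(0)}{\pi^2f'(0)}\frac{\alpha(s)}{n^2}+o(n^{-2}).
\]
The non-zero constant in front of $\alpha$ cancels in the quotient, so Theorem
\ref{thm:RH} holds with the left hand side in place of $h_n(s)$.

\end{document}
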